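\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\md}{\operatorname{md}}

\title{A Quick Knockout:\\
A Short Proof of the FMP for $\K\oplus\Box^np\to\Box^mp$ with $n>m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knudstorp recently proved the finite model property (FMP) for every extension
of $\K$ by axioms $\Box^np\to\Box^mp$ with $n>m$. We give a much shorter proof:
truncate the theory of each world of a countermodel at every modal depth up to
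that of the refuted formula, and relate the resulting sets as in the canonical
model.
\end{abstract}

\section{Introduction}

An ordinary filtration suffices to give the logic of dense frames,
$\K\oplus\Box\Box p\to\Box p$, the finite model property (FMP). With one more
box on each side,
\[
  \K\oplus\Box\Box\Box p\to\Box\Box p,
\]
that argument breaks down, because identifying worlds creates two-step paths
that the original frame did not have. The general question,
\begin{equation}
  \text{For which $n,m$ does $\K\oplus\Box^np\to\Box^mp$ have the FMP?}
  \tag{P}\label{problem}
\end{equation}
resisted for decades. \citet{Gabbay} dealt with the axioms in which one of the
exponents is $1$, and \citet{Zak} with all such axioms over $\mathbf{K4}$. The
case $n,m>1$ over $\K$ was listed as open by \citet[Problem~11.2]{CZ} and by
\citet{WZ}.

For $n>m$ the answer is now known. Following work on decidability by
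\citet{LO}, \citet{Knudstorp} proved the FMP for any set of such axioms. His
proof, the only one we are aware of, has two stages. An infinite step-by-step
construction first rebuilds the given model so that the necessary witnesses lie
at prescribed distances from the root. A filtration then identifies worlds at
equal distance by bounded bisimilarity, with a bound that falls as the distance
grows.

We prove the same theorem with a single construction. Instead of letting the
position of a world determine how much of its theory is kept, we keep every
world at \emph{every} level of precision. Witnesses are then available at
whichever level they are needed, and the step-by-step stage disappears. We also
relate the truncated theories by the clause from the canonical model, so that a
single formula does the work of the path-lifting inductions in the second stage.
The proof uses no distances, p-morphisms or bisimulations, and it does not
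presuppose Kripke completeness.

The shape of our finite model is owed to \citet{Knudstorp}: it is layered, an
edge loses at most one level of precision but may gain any number, and the
coarsest layer sees everything. Building finite models from descriptions of
bounded modal depth goes back to \citet{Fine}; see also \citet{Moss}. The
accessibility clause is that of \citet{LS}, and our main step adapts the
standard canonical-model argument for $\Box^np\to\Box^mp$ to bounded depth.

Section~\ref{sec:setup} defines the finite model and derives the theorem from a
truth lemma and a frame lemma. These are proved in
Subsections~\ref{subsec:truth} and~\ref{subsec:frame}.

\section{Setup and Results}\label{sec:setup}

Formulas are built from propositional variables and $\bot$ by $\neg$, $\lor$ and
$\Box$, and are interpreted in Kripke models $\M=(W,R,V)$ as usual. The
\emph{modal depth} $\md(\psi)$ is the greatest nesting of boxes in $\psi$. We
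write $xR^\ell y$ if there is an $R$-path of exactly $\ell$ steps from $x$ to
$y$, so $R^0$ is the identity. Two formulas are \emph{equivalent} if they are
true at the same worlds in all models.

Throughout, $\Phi$ is any set, finite or infinite, of formulas
$\Box^np\to\Box^mp$ with $n>m\geq0$, and $\K\oplus\Phi$ is the normal modal
logic it generates. The dual axioms $\Diamond^mp\to\Diamond^np$ generate the
same logic. A logic has the \emph{FMP} if each of its non-theorems is refuted on
a finite frame that validates the logic.

We rely on two textbook facts, found in
\citet[Section~4.2 and Proposition~2.29]{BRV}. The first is witnessed by the
canonical model.

\begin{fact}\label{fact:canonical}
If $L$ is a normal modal logic and $\varphi\notin L$, then there is a model in
which every theorem of $L$ is true at every world and $\varphi$ is false at some
world.
\end{fact}

\begin{fact}\label{fact:finite}
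For each $k$ and each finite set of variables, there are, up to equivalence,
only finitely many formulas of modal depth at most $k$ in those variables.
\end{fact}

Here is the construction.

\begin{definition}\label{def:model}
Let $\M=(W,R,V)$ be a model, $\varphi$ a formula, and $k:=\md(\varphi)$. Let
$\mathcal{L}$ be the set of formulas all of whose variables occur in $\varphi$.
For $x\in W$ and $0\leq i\leq k$, put
\[
  T_i(x):=\{\psi\in\mathcal{L}\mid \md(\psi)\leq i\text{ and }\M,x\Vdash\psi\}.
\]
For $i<0$, we read $T_i(x)$ as $T_0(x)$. The model $\M^*=(W^*,S,V^*)$ is given
by
\begin{align*}
  W^* &:= \{T_i(x)\mid x\in W,\ 0\leq i\leq k\},\\
  S &:= \{(a,b)\in W^*\times W^*\mid
          \psi\in b\text{ whenever }\Box\psi\in a\},\\
  V^*(p) &:= \{a\in W^*\mid p\in a\}.
\end{align*}
\end{definition}

The set $W^*$ is finite: by Fact~\ref{fact:finite}, $T_i(x)$ is determined by
$i$ and the truth values at $x$ of a fixed finite list of formulas. The other
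two things we need to know about $\M^*$ are the following, whose proofs are
given in Section~\ref{sec:proofs}.

\begin{lemma}[Truth]\label{lm:truth}
For all $x\in W$ and $\psi\in\mathcal{L}$ with $\md(\psi)\leq i\leq k$,
\[
  \M^*,T_i(x)\Vdash\psi\qquad\text{iff}\qquad\M,x\Vdash\psi.
\]
\end{lemma}

\begin{lemma}[Frame]\label{lm:frame}
Let $n>m\geq0$. If every formula $\Box^n\psi\to\Box^m\psi$ is true at every
world of $\M$, then $S^m\subseteq S^n$.
\end{lemma}

\begin{theorem}[\citealp{Knudstorp}]\label{thm:fmp}
For every $\Phi$ as above, the logic $\K\oplus\Phi$ has the FMP.
\end{theorem}

\begin{proof}
Let $\varphi\notin\K\oplus\Phi$. By Fact~\ref{fact:canonical}, take a model $\M$
in which $\K\oplus\Phi$ is true everywhere and $\varphi$ is false at a world
$r$, and form the finite model $\M^*$. By Lemma~\ref{lm:truth}, $\varphi$ is
false at $T_k(r)$. For each axiom $\Box^np\to\Box^mp$ in $\Phi$,
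Lemma~\ref{lm:frame} gives $S^m\subseteq S^n$, so the axiom is valid on
$(W^*,S)$. Hence this frame validates $\K\oplus\Phi$.
\end{proof}

\begin{corollary}
If $\Phi$ is finite, then membership in $\K\oplus\Phi$ is decidable.
\end{corollary}

\begin{proof}
Given $\varphi$, search in parallel for a derivation of it and for a finite
frame that validates $\Phi$ and refutes it. By Theorem~\ref{thm:fmp}, one of the
searches succeeds.
\end{proof}

\section{Proof of the Truth and Frame Lemmas}\label{sec:proofs}

We keep the notation of Definition~\ref{def:model}, and all formulas are now
taken from $\mathcal{L}$. A set $T_0(x)$ contains no formula $\Box\psi$, so it
is $S$-related to every member of $W^*$, itself included. Moreover, for all
$\ell\geq0$ and $i\leq k$:
\begin{align}
  &\text{if $aS^\ell b$ and $\Box^\ell\psi\in a$, then $\psi\in b$;}
  \label{eq:boxes}\\
  &\text{if $xR^\ell y$, then $T_i(x)\,S^\ell\,T_{i-\ell}(y)$.}
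  \label{eq:paths}
\end{align}
Both follow by iterating the case $\ell=1$. For \eqref{eq:boxes}, that case is
the definition of $S$. For \eqref{eq:paths}, we have just seen it when $i\leq0$.
When $i\geq1$, if $xRy$ and $\Box\psi\in T_i(x)$, then $\psi$ is true at $y$ and
has depth at most $i-1$, so $\psi\in T_{i-1}(y)$.

\subsection{Round One: The Truth Lemma}\label{subsec:truth}

\begin{proof}[Proof of Lemma~\ref{lm:truth}]
We use induction on $\psi$, for all $x$ and $i$ at once. Variables are covered
by the definition of $V^*$, and the cases of $\bot$, $\neg$ and $\lor$ are
immediate. Let $\psi=\Box\chi$, so that $\md(\chi)\leq i-1$.

Suppose $\M,x\Vdash\Box\chi$, and let $T_i(x)\,S\,T_j(z)$ with $0\leq j\leq k$.
Since $\Box\chi\in T_i(x)$, we have $\chi\in T_j(z)$. This means that
$\md(\chi)\leq j$ and $\M,z\Vdash\chi$, so the induction hypothesis gives
$\M^*,T_j(z)\Vdash\chi$.

Suppose instead that $\M,x\nVdash\Box\chi$, and pick $y$ with $xRy$ and
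$\M,y\nVdash\chi$. Then $T_i(x)\,S\,T_{i-1}(y)$ by \eqref{eq:paths}, and
$\M^*,T_{i-1}(y)\nVdash\chi$ by the induction hypothesis.
\end{proof}

\subsection{Round Two: The Frame Lemma}\label{subsec:frame}

\begin{proof}[Proof of Lemma~\ref{lm:frame}]
Assume $T_i(x)\,S^m\,b$, where $0\leq i\leq k$. We show that $T_i(x)\,S^n\,b$.

\medskip\noindent
\textbf{Case 1: $i<m$.} The first $i$ steps of the given path lead to a member
of $W^*$, and no member of $W^*$ contains $\bot$. So $\Box^i\bot\notin T_i(x)$
by \eqref{eq:boxes}. As $\Box^i\bot$ has depth $i$, it is false at $x$, that is,
$xR^iy$ for some $y$. By \eqref{eq:paths}, $T_i(x)\,S^i\,T_0(y)$. Since $T_0(y)$
is $S$-related to itself and to $b$, and $i<n$, this path extends to one of
exactly $n$ steps ending in $b$.

\medskip\noindent
\textbf{Case 2: $i\geq m$.} Consider
\[
  \Delta:=\{\psi\in\mathcal{L}\mid \md(\psi)\leq i-m\text{ and }\psi\notin b\}.
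\]
This set contains $\bot$. It is also closed under $\lor$, because $b$, being of
the form $T_j(z)$, contains a disjunction only if it contains one of the
disjuncts. By Fact~\ref{fact:finite}, choose finitely many members of $\Delta$
that represent all of $\Delta$ up to equivalence, and let $\delta$ be their
disjunction. Then $\delta\in\Delta$, and every member of $\Delta$ implies
$\delta$.

Since $\delta\notin b$, \eqref{eq:boxes} gives $\Box^m\delta\notin T_i(x)$. As
$\Box^m\delta$ has depth at most $i$, it is false at $x$. By the assumption on
$\M$, so is $\Box^n\delta$. Pick $y$ with $xR^ny$ and $\M,y\nVdash\delta$. No
member of $\Delta$ is true at $y$, which says exactly that
$T_{i-m}(y)\subseteq b$. From \eqref{eq:paths} and $n>m$, we now get
\[
  T_i(x)\;S^n\;T_{i-n}(y)
  \qquad\text{and}\qquad
  T_{i-n}(y)\subseteq T_{i-m}(y)\subseteq b.
\]
By the definition of $S$, if $aSc$ and $c\subseteq b$, then $aSb$. So the last
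of these $n$ steps can be redirected to $b$, and $T_i(x)\,S^n\,b$.
\end{proof}

\begin{remark}
The formula $\Box^n\delta$ may have depth greater than $k$. This does no harm,
as it is evaluated only in $\M$. The inclusion $T_{i-n}(y)\subseteq T_{i-m}(y)$
is where the direction of the axiom matters: a longer path retains no more
information about its endpoint than a shorter one. For $n<m$ this inclusion can
fail, and we make no claim about that half of \eqref{problem}.
\end{remark}

\end{document}
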